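\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\U}{\mc{U}}
\newcommand{\Lo}{\mc{L}}
\newcommand{\D}{\mc{D}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\ds}{\mathfrak{d}}
\newcommand{\PML}{\mc{PML}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Neighbors in the Gordian graph with prescribed\\ bridge number and bridge distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blair, Campisi, Johnson, Taylor and Tomova showed that one crossing change can give a knot any bridge number that is at least three and at least its own, together with an arbitrarily large bridge distance. We show that both invariants can be prescribed exactly. Order the pairs (bridge number, bridge distance) lexicographically. Every pair with bridge number at least three that is no smaller than the pair of a knot $K$ is realized by infinitely many neighbors of $K$ in the Gordian graph, except that no neighbor of the unknot realizes $(3,1)$. For each bridge number at least three, we give a torus knot whose neighbors realize no other pairs. We also prove the two conjectures posed by those authors.
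\end{abstract}

\section{Introduction}

How much control do we have over a knot after changing one of its crossings? Two knots related by a single crossing change are called \emph{neighbors}, and joining neighbors by edges produces the \emph{Gordian graph}. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} studied how the bridge number $\br$ and the bridge distance $\ds$ are distributed in this graph. They proved that for every knot $K$, every $b\geq\max(3,\br(K))$ and every $n$, some neighbor $K'$ of $K$ has $\br(K')=b$ and $\ds(K')\geq n$.

Their theorem does not say which distances occur. Its proof also cannot reach small distances, because it identifies the bridge number of $K'$ through a theorem of Tomova \cite{Tomova} that requires distance greater than $2b$. Can the distance be chosen exactly? Can it be small? Is the hypothesis $b\geq\br(K)$ necessary? We answer these questions as follows.

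\begin{theorem}\label{main}
Let $K$ be a knot, and let $b\geq 3$ and $n\geq 1$ be integers such that
\[
b>\br(K), \qquad\text{or}\qquad b=\br(K)\ \text{ and }\ n\geq \ds(K).
\]
Then infinitely many neighbors $K'$ of $K$ satisfy $\br(K')=b$ and $\ds(K')=n$, with one exception: if $K$ is the unknot and $(b,n)=(3,1)$, then no neighbor does.
\end{theorem}

For example, every pair $(b,n)\neq(3,1)$ with $b\geq3$ and $n\geq1$ is realized by infinitely many knots of unknotting number one. The next theorem shows that the condition on $b$ cannot be weakened, and that the condition on $n$ cannot be dropped, at any bridge number.

\begin{theorem}\label{sharp}
For $b\geq 3$, the torus knot $K=T(b,5b+1)$ has $\br(K)=b$ and $\ds(K)=2$. Every neighbor of $K$ has bridge number at least $b$, and those with bridge number $b$ have bridge distance at least $2$.
\end{theorem}

For these knots, then, Theorem \ref{main} lists every pair that occurs among the neighbors. We do not know whether the list is ever complete for a knot with $\ds(K)\geq3$.

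To prove Theorem \ref{main} for $n\geq2$, we find a curve $c$ on a bridge sphere whose distances to the two disc sets add up to $n$. One Dehn twist in the complement of $c$ then forces every geodesic between the disc sets through $c$. The same twist creates a large subsurface projection, and this replaces Tomova's theorem in controlling all other bridge spheres. The case $n=1$ uses the same tools on a sphere that is not a bridge sphere. The conjectures of \cite{BCJTT} are treated in Section \ref{ext}.

\subsection{Notation, Terminology, and Conventions}

Spheres in $S^3$ are transverse to the knot $K$ under discussion, and remain so during isotopies. The points of $K$ on a surface are its \emph{punctures}. A sphere has an even number of punctures, and we refer to this fact as \emph{parity}. A curve on a sphere is \emph{trivial} if it bounds an unpunctured disc there, \emph{peripheral} if it bounds a once-punctured disc, and \emph{essential} otherwise. We write $i(\cdot,\cdot)$ for geometric intersection number and $d$ for distance in the curve complex. The distance between two sets is the minimum distance between their elements.

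A \emph{c-disc} for a sphere $P$ is a disc with at most one puncture that meets $P$ exactly in its boundary, an essential curve. It is a \emph{compressing disc} if it is unpunctured and a \emph{cut disc} otherwise. The \emph{disc sets} $\U$ and $\Lo$ consist of the curves bounding compressing discs above and below $P$. Using c-discs gives larger sets $\U^c$ and $\Lo^c$. For a single tangle we write $\D$ and $\D^c$.

A \emph{bridge sphere} has a trivial tangle on each side, and $\br(K)$ is half the least number of punctures on a bridge sphere. For a bridge sphere with at least six punctures, put $d(K,P)=d(\U,\Lo)$. This is positive, since no sphere disjoint from $K$ separates $K$. When $\br(K)\geq3$, the \emph{bridge distance} $\ds(K)$ is the maximum of $d(K,P)$ over minimal bridge spheres, as in \cite{BCJTT}.

A \emph{crossing curve} $\ell\subset P$ is the boundary of a twice-punctured disc in $P$. Regluing the two sides of $P$ by the Dehn twist $\tau_\ell$ performs a crossing change on $K$. It leaves both tangles unchanged and replaces $\U$ by $\tau_\ell\U$.

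\section{Bridge Spheres}

\subsection{Tangles and surgery}

We use some standard facts about a trivial tangle. Its exterior is a handlebody, whose fundamental group has a basis of meridians. It has no local knots. A c-disc cuts it into two trivial tangles, and this gives the following.

\begin{itemize}
\item[(T)] If $E$ is a c-disc in a trivial tangle, then each side of $\partial E$ in the boundary sphere contains a twice-punctured disc whose boundary bounds a compressing disc disjoint from $E$.
\end{itemize}

Suppose that a disc $E$ with at most one puncture meets a sphere $S$ exactly in $\partial E$, cutting it into discs $S_1$ and $S_2$. A \emph{surgery} replaces $S$ by $S_1\cup E$ or by $S_2\cup E$. By parity, this never increases the number of punctures. We call the surgery \emph{harmless} if the number is unchanged. A harmless surgery on a bridge sphere is an isotopy, since trivial tangles are irreducible and have no local knots. A \emph{descendant} of $S$ is a sphere obtained from it by isotopies and surgeries.

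\begin{lemma}\label{innermost}
Let $S$ and $P$ be transverse spheres. If some curve of $S\cap P$ is essential in $P$ and inessential in $S$, then some curve of $S\cap P$ bounds a c-disc for $P$.
\end{lemma}

\begin{proof}
Choose such a curve innermost in $S$, bounding a disc $E\subset S$ with at most one puncture. The curves of $P$ in the interior of $E$ are inessential in $P$. Take one that is innermost in $P$, and replace the subdisc of $E$ that it bounds by the disc that it bounds in $P$. By parity, the number of punctures of $E$ is unchanged. Repeating this produces a c-disc.
\end{proof}

\begin{lemma}\label{fill}
For every tangle $T$ there is a trivial tangle $T^*$ with the same boundary such that $\D^c(T)\subset\D^c(T^*)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a maximal family of disjoint c-discs in $T$ with non-isotopic boundaries, and let $N$ be a regular neighborhood of $\partial T\cup\Delta$. The complement of $N$ is a union of balls $B_i$. Replace the tangle in each $B_i$ by a trivial one. The result $T^*$ is trivial, being assembled from trivial tangles along discs with at most one puncture.

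By maximality, $\partial B_i$ has no c-disc in $B_i$. It has none in $N$ either, since such a disc could be made disjoint from $\Delta$ and would then lie in a product. The disc exchanges of Lemma \ref{innermost} therefore move any c-disc of $T$ into $N$ without changing its boundary.
\end{proof}

\subsection{Distance one}

We often thicken a sphere $P$ to a product $P\times[0,1]$ in which $K$ is vertical, and write $P_t=P\times\{t\}$. The level $t$ is \emph{regular} for a sphere $S$ if $P_t$ is transverse to $S$ and contains no puncture of $S$.

\begin{lemma}\label{one}
Let $P$ be a bridge sphere for $K$ with $2b\geq6$ punctures.
\begin{enumerate}
\item[(a)] If $P$ is perturbed or $K$ is composite, then $d(K,P)=1$.
\item[(b)] If $d(K,P)=1$, then $K$ can be placed so that its critical points, read from the bottom, are $b-1$ minima, one maximum, one minimum and $b-1$ maxima.
\item[(c)] If $\br(K)=3$ and $\ds(K)=1$, then $K$ is a sum of two 2-bridge knots.
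\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\U^c$ and $\Lo^c$ contain disjoint or equal curves. Applying (T) on the sides of these curves that face away from each other, we find disjoint twice-punctured discs with boundaries in $\U$ and $\Lo$. In particular, $d(K,P)=1$.

(a) A perturbed sphere has a curve bounding cut discs on both sides, so the previous paragraph applies. Now let $S$ be a decomposing sphere for $K$. Choose a generic product $P\times[0,1]$, with compressing discs above $P_1$ and below $P_0$ that have been shrunk so as to miss $S$. At each regular level, some curve of $S\cap P_t$ is essential in $P_t$. Otherwise, surgeries would give a decomposing sphere inside a trivial tangle. Every curve in $S$ is inessential, so by Lemma \ref{innermost} each regular level contains a curve of $S$ in $\U^c\cup\Lo^c$. Curves on either side of a single critical level are disjoint up to isotopy. Thus we have a sequence of curves in $\U^c\cup\Lo^c$, running from $\Lo$ to $\U$, with consecutive terms disjoint. Two consecutive terms bound c-discs on opposite sides.

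(b) The two twice-punctured discs give disjoint bridge discs on opposite sides of $P$. Use them to push a maximum below a minimum.

(c) In the position given by (b), the level between the middle two critical points has two punctures. It expresses $K$ as a sum of two knots of bridge number at most two. Both are nontrivial, by Schubert's formula $\br(K_1\#K_2)=\br(K_1)+\br(K_2)-1$ \cite{Schubert}.
\end{proof}

\section{Moving away from the Disc Sets}

\subsection{Subsurface projections}

Let $W\subset P$ be the complement of zero, one or two disjoint twice-punctured discs. Every essential curve in $P$ cuts $W$, other than the components of $\partial W$. Let $\pi_W$ be the subsurface projection to the curve graph of $W$, which is the Farey graph if $W$ is a four-holed sphere. Let $d_W$ be the distance between projections. We use the following fact; see \cite[Section 2]{MM2}.

\begin{itemize}
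\item[(P)] If $\alpha$ and $\beta$ cut $W$, the diameter of $\pi_W(\alpha)\cup\pi_W(\beta)$ is bounded in terms of $i(\alpha,\beta)$. Hence, if $d_W(\mc A,\mc B)$ is large enough in terms of $r$, every path of length at most $r$ from $\mc A$ to $\mc B$ contains a component of $\partial W$.
\end{itemize}

Let $\PML(W)$ be the space of projective measured laminations in the interior of $W$. An \emph{attracting lamination} is the attracting fixed point $\lambda$ of a pseudo-Anosov map $\phi$ of $W$. We always take $\phi$ to be pure, by passing to a power. Attracting laminations are dense, minimal and filling. They satisfy $i(\lambda,\nu)>0$ for every other point $\nu$ of $\PML(W)$, and $\phi^k(\mu)\to\lambda$ for every multicurve $\mu$ \cite{FLP}. Continuity of the intersection number gives the observation of Kobayashi and Luo (see \cite{Hempel}):

\begin{itemize}
\item[(L)] If curves $\alpha_k\subset W$ converge to an attracting lamination $\lambda$, and curves $\beta_k\subset W$ have $d_W(\alpha_k,\beta_k)$ bounded, then $\beta_k\to\lambda$.
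\end{itemize}

\begin{definition}
A set $\mc A$ of curves in $P$ is \emph{sparse in $W$} if $\pi_W(\mc A)$ is nowhere dense in $\PML(W)$.
\end{definition}

A union of two sparse sets is sparse. If $\mc A$ is sparse, we can choose $\lambda$ outside the closure of $\pi_W(\mc A)$, and then (L) gives $d_W(\phi^k(y),\mc A)\to\infty$ for every curve $y\subset W$. In particular, any two punctures of $W$ are enclosed by crossing curves in $W$ that are arbitrarily $d_W$-far from $\mc A$.

\subsection{Disc sets are sparse}

In this subsection, $\D$ is the disc set of a trivial tangle with $b\geq3$ strands and boundary $P$. We realize curves as geodesics in a complete hyperbolic metric on the punctured sphere. A multicurve is \emph{disc-busting} if it has positive intersection number with every curve in $\D$.

\begin{lemma}\label{wave}
No Hausdorff limit of curves in $\D$ contains a disc-busting multicurve $\mu$.
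\end{lemma}

\begin{proof}
A complete system of disjoint bridge discs meets $P$ in a union $s$ of $b$ arcs. Choose the system to minimize $|s\cap\mu|$, and make $s$ geodesic. An essential curve disjoint from $s$ lies in $\D$, so every component of $\mu$ meets $s$. If the lemma fails, some $\epsilon\in\D$ is so close to a lamination containing $\mu$ that every arc of $\mu\setminus s$ is parallel to an arc of $\epsilon\setminus s$.

Intersect the disc bounded by $\epsilon$ with the bridge discs, and remove circles of intersection. An outermost subdisc gives an arc $\beta$ of $\epsilon\setminus s$ with both ends on the same side of one arc $s_j$ of $s$. Let $s'\subset s_j$ be the subarc between these ends. The curve $\beta\cup s'$ bounds a disc missing the strands. It is essential, because $\epsilon$ and $s$ form no bigon, so it lies in $\D$. Also, replacing $s'$ by $\beta$ gives the arcs of another complete system.

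The arc $\beta$ crosses no arc of $\epsilon\setminus s$, so we may slide it off $\mu$. Since $\mu$ meets $\beta\cup s'$, it must meet $s'$. The new system therefore meets $\mu$ fewer times, which is a contradiction.
\end{proof}

\begin{lemma}\label{sparse}
Let $G$ and $G_1$ be disjoint twice-punctured discs in $P$, and let $c=\partial G$. Then $\D$ is sparse in $W$ in each of these cases:
\begin{enumerate}
\item[(a)] $W=P$;
\item[(b)] $W=P\setminus G$ and $c\notin\D$;
\item[(c)] $W=P\setminus(G\cup G_1)$ and $c$ is disc-busting.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a multicurve $\mu\subset W$ whose images under pure mapping classes of $W$ are all disc-busting. To see this, let $\mc Z\subset\PML(W)$ consist of the laminations whose support lies in a Hausdorff limit of curves in $\D$. This set is closed. By Lemma \ref{wave} it misses the orbit of $\mu$, which is dense, so $\mc Z$ is nowhere dense.

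Now suppose that $u_k\in\pi_W(\epsilon_k)$, with $\epsilon_k\in\D$, converge to an attracting lamination $\lambda$. Some component of $\epsilon_k\cap W$ does not cross $u_k$. A Hausdorff limit of these components enters the interior of $W$ and does not cross $\lambda$. As $\lambda$ is minimal and filling, the limit contains $\lambda$, and so $\lambda\in\mc Z$. Since attracting laminations are dense, the closure of $\pi_W(\D)$ has empty interior.

We now find $\mu$, beginning with (b). We claim that there is a puncture $p$, on a strand with no end in $G$, such that no thrice-punctured disc $Z\supset G$ with third puncture $p$ contains a curve of $\D$. A curve of $\D$ in such a disc would enclose the two ends of one strand. So if the punctures of $G$ lie on different strands, then any $p$ on a third strand works.

Suppose instead that both lie on the strand $\kappa_1$, and that the claim fails for punctures on two further strands $\kappa_2$ and $\kappa_3$. Let $\Pi$ be the free fundamental group of the tangle exterior. For $j=2,3$, a conjugate of $c$ lies in a subgroup $\Pi_j$ generated by one meridian of $\kappa_1$ and one of $\kappa_j$. Let $\Pi'$ be the free quotient of $\Pi$ obtained by killing the meridians of $\kappa_2$. The image of $\Pi_2$ is generated by a meridian and $c$ is null-homologous, so $c$ dies in $\Pi'$. The two generators of $\Pi_3$ are independent in the homology of $\Pi'$, so they freely generate a subgroup of $\Pi'$. Thus $\Pi_3$ injects into $\Pi'$, and $c$ is trivial in $\Pi$. Dehn's lemma gives $c\in\D$, a contradiction. This proves the claim.

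Let $p'$ be the other end of the strand through $p$. Choose nested discs $G\subset Z_3\subset\dots\subset Z_{2b-2}$, where $Z_j$ has $j$ punctures, $p\in Z_3$ and $p'\notin Z_{2b-2}$. Let $\mu$ be the union of the curves $\partial Z_j$. An essential curve disjoint from $\mu$ either lies inside $Z_3$ or is one of the $\partial Z_j$, which separate $p$ from $p'$. In neither case is it in $\D$. The same reasoning applies to every pure image of $\mu$.

For (a), use the same multicurve, starting from any $G$ whose punctures lie on different strands.

For (c), let $Z\supset G$ be any thrice-punctured disc disjoint from $G_1$, and put $\mu=\partial Z$. A curve of $\D$ disjoint from $\mu$ must cross $c$, so it lies in $Z$ and encloses two punctures. Then $\mu$ bounds a cut disc, and (T) gives a curve of $\D$ outside $Z$. That curve misses $c$, a contradiction.
\end{proof}

\subsection{Choosing a curve}

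\begin{proposition}\label{pivot}
Let $P$ be a bridge sphere for $K$ with $2b\geq6$ punctures, and let $n\geq\max(2,d(K,P))$. There is a crossing curve $c\notin\U\cup\Lo$ with $d(c,\U)+d(c,\Lo)=n$.
\end{proposition}

\begin{proof}
Call a value of $n$ \emph{attained} if such a curve exists. Suppose that $c$ attains $n$, and let $F$ be the complement of its twice-punctured disc. By Lemma \ref{sparse}(b), there is a crossing curve $c'\subset F$ that is as $d_F$-far as we like from $\U\cup\Lo$. By (P), shortest paths from $c'$ to either disc set pass through $c$. So $c'$ attains $n+2$. Writing $m=d(K,P)$, it remains to attain $m+1$ and $m+2$, and also $m$ when $m\geq2$.

Take a geodesic $x_0,\dots,x_m$ from $\U$ to $\Lo$. We may assume that $x_0$ and $x_1$ bound disjoint twice-punctured discs $G_0$ and $G_1$. For $m=1$, this follows from (T). For $m\geq2$, the curves $x_0$ and $x_2$ intersect, so they lie on one side of $x_1$. Replace $x_1$ by a crossing curve on its other side, and then apply (T) to $x_0$. If $m\geq2$, then $x_1$ attains $m$.

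Since $x_0\notin\Lo$, the set $\Lo$ is sparse in $P\setminus G_0$. Choose a crossing curve $y$ in this subsurface, far from $\Lo$, whose punctures lie on different upper strands. Then $d(y,\U)=1$, and (P) gives $d(y,\Lo)=m+1$. So $y$ attains $m+2$.

Finally, let $W=P\setminus(G_0\cup G_1)$ and let $y\subset W$ be a crossing curve. If $b\geq4$, we require that its punctures are not the two ends of an upper or a lower strand, so that $y\notin\U\cup\Lo$. If $b=3$, then $x_0$, $x_1$ and $y$ bound a pair of pants, and a disc set containing two of them contains the third. Hence $y\notin\U$, and also $y\notin\Lo$ when $m=1$. Thus $d(y,\U)=1$ in all cases, and $y$ attains $2$ when $m=1$.

When $m\geq2$, the curve $x_0$ is disc-busting for $\Lo$, so Lemma \ref{sparse}(c) lets us take $y$ far from $\Lo$ in $W$. A shortest path from $y$ to $\Lo$ has length at most $m$, and by (P) it contains $x_0$ or $x_1$. Its length is therefore exactly $m$, and $y$ attains $m+1$.
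\end{proof}

\section{A single Dehn twist}

\begin{lemma}\label{twist}
Suppose that an attracting lamination $\lambda$ lies outside the closure of $\pi_W(\mc A\cup\mc B)$. If curves $\ell_k\subset W$ converge to $\lambda$, then $d_W(\tau_{\ell_k}\mc A,\mc B)\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, there are $u_k\in\pi_W(\mc A)$ and $v_k\in\pi_W(\mc B)$ with $d_W(\tau_{\ell_k}u_k,v_k)$ bounded. Write $|\cdot|$ for hyperbolic length, and normalize laminations to have length one. We may assume that $u_k/|u_k|$ converges to some $\nu$. Since $\nu\neq\lambda$, we have $i(\nu,\lambda)>0$. As $|\ell_k|\to\infty$, it follows that $i(u_k,\ell_k)/|u_k|\to\infty$.

For each curve $x\subset W$, the inequality of \cite[Proposition 3.4]{FM} reads
\[
\bigl|\,i(\tau_{\ell_k}u_k,x)-i(u_k,\ell_k)\,i(\ell_k,x)\,\bigr|\leq i(u_k,x).
\]
Divide by $i(u_k,\ell_k)|\ell_k|$. The right side tends to zero, and $i(\ell_k,x)/|\ell_k|\to i(\lambda,x)$. Thus $\tau_{\ell_k}u_k\to\lambda$ projectively. By (L), $v_k\to\lambda$, contrary to hypothesis.
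\end{proof}

\begin{proposition}\label{many}
Suppose that $W\subset P$ has at least four punctures and that $\mc A$ and $\mc B$ are sparse in $W$. For every $N$, twisting $K$ along crossing curves $\ell\subset W$ with $d_W(\tau_\ell\mc A,\mc B)>N$ produces infinitely many knot types.
\end{proposition}

\begin{proof}
Orient $K$. Choose punctures $p,q,r$ of $W$ such that $K$ crosses $P$ in the same direction at $p$ and $q$. Let $\ell\subset W$ be a crossing curve around $p$ and $q$, and let $\sigma$ be the half twist with $\sigma^2=\tau_\ell$. For a pure braid $h$ supported in $W$, twisting along $h(\ell)$ inserts the braid $h\sigma^2h^{-1}$ into $K$. Call the result $K_h$. Inserting $h\sigma h^{-1}$ instead gives the oriented resolution, a two-component link $L_h$. The second coefficient of the Conway polynomial satisfies
\[
a_2(K_h)=a_2(K)\pm\lk(L_h),
\]
with a sign independent of $h$.

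The assignment of strands to components of $L_h$ does not depend on $h$. So $\chi(h)=\lk(L_h)-\lk(L_1)$ is a fixed linear combination of the pairwise winding numbers of $h$, and is a homomorphism. The strand at $p$ belongs to different components of $L_h$ in the blocks $h$ and $h^{-1}$, while the strand at $r$ does not. Hence $\chi$ takes the value $\pm1$ on a full twist of $p$ and $r$.

Choose a pure braid $\phi$ that is pseudo-Anosov on $W$ and whose attracting lamination satisfies the hypothesis of Lemma \ref{twist}. For each $h$, the curves $\phi^kh(\ell)$ satisfy the required inequality for all large $k$. For these pairs $(h,k)$, the integer $\chi(\phi^kh)=k\chi(\phi)+\chi(h)$ takes infinitely many values. So does $a_2$.
\end{proof}

Applying this to a four-punctured bridge sphere shows that a knot of bridge number at most two has infinitely many 2-bridge neighbors.

\section{Comparing Bridge Spheres}

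\subsection{Sweeping out}

\begin{proposition}\label{sweep}
For each $b\geq3$ there is a constant $C(b)$ with the following property. Let $P$ be a sphere with at least $6$ and at most $2b$ punctures that has compressing discs on both sides. Let $F$ be either $P$ or the complement of a twice-punctured disc whose boundary is not in $\U\cup\Lo$. If $d_F(\U^c,\Lo^c)>C(b)$, then every bridge sphere $Q$ with at most $2b$ punctures has a descendant containing $F$.
\end{proposition}

\begin{proof}
Every curve of $\U^c\cup\Lo^c$ cuts $F$. Let $\Gamma$ be a graph onto which $F$, with its punctures removed, deformation retracts. Below, ``bounded'' means bounded in terms of $b$.

\medskip\noindent\emph{Step 1: the sweep-out.}
Let $Q_s$, for $s\in[0,1]$, be parallel copies of $Q$, running from the boundary of a thin neighborhood of a spine of its lower tangle to that of a spine of its upper tangle. Thicken $P$ to $P\times[0,1]$, and choose two disjoint compressing discs above $P_1$ and two below $P_0$. By an isotopy preserving $K$, shrink these four discs into small balls at different heights of the sweep-out. Each $Q_s$ then misses one of the upper discs and one of the lower discs. We may also assume that $P_{1/2}$ is transverse to the spines, and that the neighborhoods are so thin that $Q_0$ and $Q_1$ meet $P_{1/2}$ only in small trivial circles around the intersection points.

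Perturb the family so that the heights $t|_{Q_s}$ form a generic path of functions \cite{Cerf}. For each $s$ there are then finitely many non-regular levels. Across each of them, $Q_s\cap P_t$ changes by at most two simultaneous elementary moves: the birth or death of a trivial circle, a band move, or passage over a puncture. So curves just below and just above such a level have universally bounded intersection number.

Label $s$ \emph{up} if, for some $t$, a graph isotopic to $\Gamma$ in $P_t$ lies above $Q_s$. Define \emph{down} similarly. Both conditions are open, $0$ is up, and $1$ is down. So either some $s$ has both labels or some $s$ has neither.

\medskip\noindent\emph{Step 2: every $s$ has a label.}
Suppose that $S=Q_s$ has neither label. At every regular level, some curve of $S\cap P_t$ cuts $F$, since otherwise $\Gamma$ could be isotoped off $S$. We show that $d_F(\U^c,\Lo^c)$ is bounded.

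Call a regular level \emph{high} if some curve of $\U^c$ is disjoint from $S\cap P_t$ up to isotopy. Define \emph{low} using $\Lo^c$. Levels near $1$ are high and levels near $0$ are low. If some interval of regular levels is both high and low, or if a low interval is followed immediately by a high one, then (P) gives the bound.

Otherwise, there are regular levels $t_-\leq t_+$ such that no regular level in $[t_-,t_+]$ is high or low, the regular interval preceding that of $t_-$ is low, and the one following that of $t_+$ is high. By Lemma \ref{innermost}, a curve at one of these intermediate levels that is essential in $P$ is also essential in $S$. We claim that such curves represent at most $3(2b-3)$ isotopy classes in $P$.

At most $2(2b-3)$ classes occur at the levels $t_\pm$. Let $\alpha$ be an intermediate curve that is essential in $P$ and is in none of these classes. Suppose that $\alpha$ and another intermediate curve $\beta$ cobound an unpunctured annulus $A\subset S$. A circle of $A\cap P_{t_\pm}$ that is trivial in $A$ is inessential in $P_{t_\pm}$, and so by parity it is trivial there. Delete the discs in $A$ bounded by these circles. Let $\beta'$ be the core circle of $A\cap(P_{t_-}\cup P_{t_+})$ nearest to $\alpha$, or $\beta$ if there is none. What remains of $A$ between $\alpha$ and $\beta'$ lies in $P\times[t_-,t_+]$, and it shows that $\alpha$ and $\beta'$ are homotopic in the punctured sphere $P$. By the choice of $\alpha$, we have $\beta'=\beta$. So the class of $\alpha$ in $P$ is determined by its class in $S$. Disjoint essential curves in $S$ fall into at most $2b-3$ classes, which proves the claim.

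Choose one curve cutting $F$ from each intermediate regular interval. By (P), consecutive curves have boundedly close projections, and the first and last are boundedly close to $\Lo^c$ and $\U^c$. Only boundedly many distinct curves occur. Hence $d_F(\U^c,\Lo^c)$ is bounded, and we take $C(b)$ larger than this bound.

\medskip\noindent\emph{Step 3: surgery.}
Some $S=Q_s$ now has both labels. After a level-preserving isotopy, it separates $\Gamma\times\{t_1\}$ from $\Gamma\times\{t_2\}$, where $t_1<t_2$. If we surger along a disc missing these two graphs, then one of the two resulting spheres still separates them, as we see by counting intersections with a vertical arc modulo two. We always keep such a sphere.

View $F$ as a thin neighborhood of $\Gamma$ together with once-punctured discs. Surgeries along innermost subdiscs of these discs make $S$ disjoint from $F\times\{t_1,t_2\}$. Put $Y=F\times[t_1,t_2]$ and $A=\partial F\times[t_1,t_2]$. Among descendants of $Q$ that miss and separate the two ends of $Y$, choose $S$ to minimize $|S\cap K|+|S\cap A|$.

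No circle of $S\cap A$ is trivial in $A$. Also, $S\cap Y$ is incompressible in $Y\setminus K$. Indeed, each side in $S$ of a compressing curve would contain a puncture or a circle of $S\cap A$, so surgery would lower the count. By the classification of incompressible surfaces in a product \cite[Section 3]{Waldhausen}, each component of $S\cap Y$ is either a horizontal copy of $F$, up to isotopy, or is parallel into $A$ or into a tube around $K$. Since $S$ separates the ends of $Y$, some component is a copy of $F$.
\end{proof}

\subsection{Identifying the minimal bridge spheres}

\begin{lemma}\label{discs}
Consider a trivial tangle with $b\geq3$ strands and boundary $F\cup G$, where $G$ is a twice-punctured disc and $c=\partial G\notin\D$. Let $G'$ be a properly embedded twice-punctured disc with boundary $c$. Then either $G'$ is parallel to $G$, or some compressing disc has its boundary in $F$ and is disjoint from $G'$.
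\end{lemma}

\begin{proof}
Choose a compressing disc $D$ that meets $G'$ minimally. By parity and the hypothesis $c\notin\D$, an innermost circle of intersection in $D$ would be trivial in $G'$. So there are no circles. Minimality also shows that each arc of intersection separates the punctures of $G'$. If there are no arcs, then $\partial D\subset F$ and we are done.

Otherwise, boundary-compress $G'$ along an outermost subdisc $D_0$ of $D$. This gives two once-punctured discs. If $D_0$ meets the boundary sphere in $G$, then by parity both have peripheral boundary. Each cuts off an unknotted arc, so $G'$ is parallel to $G$. If $D_0$ meets the boundary sphere in $F$, their boundaries bound disjoint discs in $F$. These have odd numbers of punctures, with sum $2b-2\geq4$, so one has at least three. Applying (T) on that side of the corresponding cut disc gives the required compressing disc.
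\end{proof}

\begin{theorem}\label{rigid}
Let $P=F\cup G$ be a bridge sphere for $K$ with $2b\geq6$ punctures, where $G$ is a twice-punctured disc and $c=\partial G\notin\U\cup\Lo$. If $d_F(\U,\Lo)$ is large enough in terms of $b$, then $\br(K)=b$. Moreover, for every minimal bridge sphere $Q$, either $Q$ is isotopic to $P$ or $d(K,Q)\leq2$.
\end{theorem}

\begin{proof}
By (T) and (P), the distance $d_F(\U^c,\Lo^c)$ is also large. So a minimal bridge sphere $Q$ has a descendant $S=F\cup G'$, where $G'$ is a disc with zero or two punctures. Choose $S$ to minimize first the number of punctures and then the number of circles in which the interiors of $G$ and $G'$ meet.

Every such circle is parallel to $c$ in $G$, since otherwise surgery along an innermost one would remove it. Consider an innermost disc of $G'$, or $G'$ itself if there are no circles. It lies on one side of $P$ and has an even number of punctures. This number is not zero, because $c\notin\U\cup\Lo$. Therefore $S$ has $2b$ punctures. It follows that $\br(K)=b$ and that all the surgeries were harmless, so we may take $Q=S$. It also follows that $c$ bounds no compressing disc for $Q$, and that all the circles are parallel to $c$ in $G'$.

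Suppose that there is a circle. The annulus $A\subset G'$ between $c$ and the first circle lies on one side of $P$. Together with an annulus $A_0\subset G$, it bounds a region $R$ on that side which misses $K$. Since $A$ is incompressible in the tangle exterior, $\pi_1(R)$ injects into a free group, so $R$ is a solid torus. The core of $A_0$ bounds a disc in the ball on the other side of $P$, so it is a longitude of $R$. Thus $A$ is parallel to $A_0$, and an isotopy across $R$ removes a circle. This contradiction shows that $G\cap G'=c$.

Say $G'$ lies above $P$, so that $G$ lies below $Q$. If $G$ and $G'$ are parallel, then $Q$ is isotopic to $P$. If not, apply Lemma \ref{discs} to $G'$ in the upper tangle of $P$, and to $G$ in the lower tangle of $Q$. This gives compressing discs on both sides of $Q$ whose boundaries lie in $F$. Both miss $c$, so $d(K,Q)\leq2$.
\end{proof}

\subsection{Keeping the distance equal to one}

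We need the handle addition lemma \cite{Jaco}, in its form for surfaces with boundary \cite{CG,Wu}. Suppose that a surface $\Sigma\subset\partial X$ is compressible in an irreducible 3-manifold $X$, and that $J\subset\Sigma$ is a curve with $\Sigma\setminus J$ incompressible. The lemma says that $\Sigma$, surgered along $J$, is incompressible in the manifold obtained by attaching a 2-handle to $X$ along $J$.

\begin{proposition}\label{weak}
Let $b\geq4$, and let $H$ be a sphere meeting $K$ in $2b-2$ points, with a trivial tangle above it. Suppose that the tangle $T$ below $H$ is nontrivial, has a compressing disc, and can be drawn with just one local maximum. Then infinitely many neighbors $K'$ of $K$ have $\br(K')=b$ and $\ds(K')=1$.
\end{proposition}

\begin{proof}
Let $T^*$ be given by Lemma \ref{fill}. By Lemma \ref{sparse}(a), both $\U$ and $\D(T^*)$ are sparse in $H$. Proposition \ref{many} gives infinitely many neighbors $K'$, obtained by twisting in $H$, with $d(\tau_\ell\U,\D(T^*))>C(b)+2$. By (T), Proposition \ref{sweep} applies to $K'$ with $F=P=H$.

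The knot $K'$ can be drawn with $b$ maxima, so $\br(K')\leq b$. Hence $H$ is a descendant of any minimal bridge sphere $Q$ for $K'$. Since $H$ is not a bridge sphere, some surgery is not harmless. So $Q$ has $2b$ punctures, and $\br(K')=b$.

The first surgery that is not harmless uses a c-disc $D$, say above $Q$, and produces a sphere $S$ with $2b-2$ punctures. We may assume that $D$ is a compressing disc. Indeed, if $D$ is a cut disc, it cuts off a trivial two-strand tangle, and surgery along the compressing disc that (T) provides in this tangle gives an isotopic sphere.

All later surgeries are harmless. If the result of a harmless surgery has a compressing disc on a given side, then so does the original sphere. To see this, slide the boundary of the compressing disc off the surgery disc. It then meets the discarded part of the original sphere in circles, which are trivial there by parity and can be removed. Since $H$ has compressing discs on both sides, so does $S$.

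The tangle exterior below $S$ is obtained from the one below $Q$ by attaching a 2-handle along $\partial D$. By the handle addition lemma, some compressing disc below $Q$ misses $\partial D$. Thus $d(K',Q)=1$ for every minimal bridge sphere $Q$.
\end{proof}

\section{Proof of Main Theorem}

Let $K$, $b$ and $n$ be as in Theorem \ref{main}.

\medskip\noindent\emph{The case $n\geq2$.}
Choose a bridge sphere $P$ with $2b$ punctures and $d(K,P)\leq n$. If $b=\br(K)$, any minimal bridge sphere will do. If $b>\br(K)$, perturb one and use Lemma \ref{one}(a). Let $c=\partial G$ be the curve given by Proposition \ref{pivot}, and put $F=P\setminus G$. Both disc sets are sparse in $F$, by Lemma \ref{sparse}(b). Proposition \ref{many} gives infinitely many neighbors $K'$, obtained by twisting along crossing curves $\ell\subset F$, for which $d_F(\tau_\ell\U,\Lo)$ exceeds any chosen constant.

Since $\tau_\ell$ fixes $c$,
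\[
d(K',P)\leq d(\tau_\ell\U,c)+d(c,\Lo)=d(\U,c)+d(c,\Lo)=n.
\]
By (P), every path of length at most $n$ from $\tau_\ell\U$ to $\Lo$ passes through $c$, so equality holds. Theorem \ref{rigid} shows that $\br(K')=b$ and that every minimal bridge sphere has distance $n$ or distance at most $2$. Hence $\ds(K')=n$.

\medskip\noindent\emph{The case $n=1$, with $K$ nontrivial.}
Suppose first that $b>\br(K)$. The unknot has infinitely many neighbors $J$ of bridge number $b-\br(K)+1$, by the case $n=2$ or by the remark after Proposition \ref{many}. The knots $K\#J$ are distinct neighbors of $K$. They have bridge number $b$ by Schubert's formula, and bridge distance $1$ by Lemma \ref{one}(a).

Now suppose that $b=\br(K)$, so that $\ds(K)=1$. If $b=3$, then $K$ is a sum of two 2-bridge knots, and we replace one summand by any of its infinitely many 2-bridge neighbors. If $b\geq4$, place $K$ as in Lemma \ref{one}(b), and let $H$ be a level just above the last minimum. That minimum gives a compressing disc below $H$. The tangle below $H$ is nontrivial, because $\br(K)=b$. So Proposition \ref{weak} applies.

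\medskip\noindent\emph{The case $n=1$, with $K$ the unknot.}
Knots of unknotting number one are prime \cite{Scharlemann}. By Lemma \ref{one}(c), no neighbor realizes $(3,1)$.

For $b\geq4$, let $T_1$ be the pretzel tangle with two vertical columns of $2$ and $-3$ half twists. It can be drawn with one local maximum, where the tops of the columns are joined. Closing it with a trivial tangle gives the pretzel knot $P(2,-3)$, which is the unknot. Let $H$ be obtained from $\partial T_1$ by $b-3$ perturbations. The tangle above $H$ is trivial. The tangle $T$ below $H$ is $T_1$ together with $b-3$ trivial arcs, so it has a compressing disc and one local maximum. The double branched cover of $T_1$ is Seifert fibered over the disc with two exceptional fibers. So the double branched cover of $T$ is not a handlebody, and $T$ is nontrivial. Proposition \ref{weak} completes the proof. \qed

\section{Knots with no Simpler Neighbors}

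We prove Theorem \ref{sharp} using the concordance invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. It is a continuous piecewise linear function on $[0,2]$ that vanishes at $0$. If two knots cobound a genus $g$ cobordism, their invariants differ by at most $gt$ for $0\leq t\leq1$. We also use a theorem of Juh\'asz, Miller and Zemke \cite[Corollary 1.9]{JMZ}: the torsion submodule of $HFK^-(J)$ is annihilated by $U^{\br(J)-1}$.

\begin{lemma}\label{linear}
If $b\geq3$ and $\br(J)\leq b-1$, then $\Upsilon_J$ is linear on $[0,2/(b-1)]$.
\end{lemma}

\begin{proof}
The knot Floer complex of $J$ over $\mathbb F_2[U,V]$ has a homogeneous basis $x_0,x_1,y_1,\dots,x_r,y_r$ for which, modulo $V$,
\[
\partial x_0=0,\qquad \partial x_j=U^{n_j}y_j,\qquad \partial y_j=0.
\]
The torsion bound gives $n_j\leq b-2$. The $t$-modified complex is obtained by setting $U=v^t$ and $V=v^{2-t}$, over the valuation ring of long power series in $v$. Its homology has rank one, and $\Upsilon_J(t)$ is the grading of a generator modulo torsion. The grading of each basis element is an affine function of $t$.

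Let $0<t<2/(b-1)$, so that $tn_j<2-t$. Then $\partial x_j=v^{tn_j}y_j'$, where $y_j'\equiv y_j$ modulo the maximal ideal. We may replace $y_j$ by $y'_j$ in the basis. The cycles $y'_j$ span a direct summand of rank $r$, which contains all boundaries because the homology has rank one. So $\partial x_0=\sum c_jy_j'$, with every $c_j$ divisible by $v^{2-t}$. The cycle $x_0-\sum c_jv^{-tn_j}x_j$ generates the homology modulo torsion. It has the same grading as $x_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $t_0=2/b$ and $t_1=2/(b-1)$, and define
\[
\psi(J)=\frac{\Upsilon_J(t_1)}{t_1}-\frac{\Upsilon_J(t_0)}{t_0}.
\]
By Lemma \ref{linear}, $\psi(J)=0$ whenever $\br(J)<b$. A genus one cobordism changes $\psi$ by at most $2$, and in particular so does a crossing change.

Suppose that $\br(J)=b$ and $\ds(J)=1$. Place $J$ as in Lemma \ref{one}(b), with the middle minimum directly above the middle maximum. After a half turn of the minimum if necessary, an oriented band move replaces these two critical points by two vertical strands. The result is a two-component link in $(b-1)$-bridge position. A second oriented band move inserts a half twist between upward strands of different components, giving a knot of bridge number at most $b-1$. Therefore $|\psi(J)|\leq2$.

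By \cite{OSS}, the function $\Upsilon_{T(b,b+1)}(t)$ equals $-\frac12b(b-1)t$ on $[0,2/b]$ and $-2-\frac12b(b-3)t$ on $[2/b,4/b]$. So $\psi(T(b,b+1))=1$. The recursion of Feller and Krcatovich \cite{FK} gives $\Upsilon_K=5\Upsilon_{T(b,b+1)}$, and hence $\psi(K)=5$. Thus $\psi\geq3$ on $K$ and on all its neighbors. None of these knots has bridge number less than $b$, or has bridge number $b$ and bridge distance $1$.

It remains to bound the invariants of $K$ from above. Write $K$ as a closed $b$-braid. Two pages of the open book around the axis form a bridge sphere $P$, so $\br(K)=b$. In one page, take an arc from a puncture to the axis. Carrying it along the braid in either direction sweeps out bridge discs on both sides of $P$, each meeting that page only in the chosen arc. A crossing curve around two other punctures of the page misses both discs, so $d(K,P)\leq2$. The minimal bridge sphere of a torus knot is unique \cite{Ozawa}, so $\ds(K)=2$.
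\end{proof}

\section{Precedents}

The plan of twisting along a crossing curve in a bridge sphere, and of using subsurface projections to force paths through a chosen curve, comes from \cite{BCJTT}. Ido, Jang and Kobayashi \cite{IJK} use the same kind of forcing to construct bridge splittings of links with any exact distance. Their theorem does not prescribe a neighboring knot or assert that the splitting is minimal. They also classify the 3-bridge splittings of distance one, which includes Lemma \ref{one}(c). Johnson and Moriah \cite{JM} compute the distances of highly twisted plats. Bridge spheres of composite knots were studied by Schubert \cite{Schubert} and Doll \cite{Doll}.

The use of laminations to produce high distance goes back to Kobayashi and Hempel \cite{Hempel}, and the study of limits of disc sets to Masur \cite{Masur}. Lemma \ref{wave} is a version of the wave argument used in \cite{MMS,IS}. Lemma \ref{twist} is close in spirit to the work of Lustig and Moriah \cite{LM} on Heegaard splittings. Yoshizawa \cite{Yoshizawa} estimates the distance after many twists by the sum of the distances from the twisting curve to the disc sets.

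Proposition \ref{sweep} is an analogue for bridge spheres of a theorem of Johnson, Minsky and Moriah \cite{JMM} on Heegaard splittings with large subsurface distance. Its proof adapts their dichotomy and the sweep-out methods of \cite{BS,Tomova,JT}. The idea of comparing the singularities of $\Upsilon$ with a number of strands appears, for the braid index, in \cite{FK}.

\section{Extensions}\label{ext}

The paper \cite{BCJTT} ends with two conjectures, one about 2-bridge knots and one about bridge surfaces of positive genus. A \emph{$(g,b)$-splitting} of a knot in a closed orientable 3-manifold is a genus $g$ Heegaard splitting in which the knot meets each handlebody in $b$ trivial arcs. Any such splitting can be stabilized and perturbed, so both conjectures follow from the next statement.

\begin{theorem}
Suppose that $K$ has a $(g,b)$-splitting, with $b\geq1$ and $(g,b)\neq(0,1)$. For every $n$, a single crossing change on $K$ gives a knot with a $(g,b)$-splitting of distance at least $n$. For $(g,b)=(0,2)$, distance is measured in the Farey graph.
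\end{theorem}

\begin{proof}
Lemma \ref{twist} and its proof apply when $W$ is the whole punctured bridge surface. Taking $\ell_k$ to be pseudo-Anosov iterates of a crossing curve, we see that it suffices to prove that each disc set $\D$ is nowhere dense in $\PML(W)$. For $(g,b)=(0,2)$, it is a single point.

In all other cases, $(g,b)$-splittings of arbitrarily high distance exist \cite[Theorem 1]{IS}, so there is a disc-busting curve $\mu$. The proof of Lemma \ref{wave} goes through with $g$ meridian discs added to the complete system. The one new possibility is that $\beta$ ends on a meridian, which it cuts into two arcs. Each of these arcs forms a curve of $\D$ with $\beta$, so each meets $\mu$. One of the two curves can replace the meridian, and this lowers $|s\cap\mu|$ as before.

Thus $\mu\notin\overline{\D}$, and the open complement of $\overline\D$ contains an attracting lamination $\lambda$. We finish with an argument of Masur \cite{Masur}. If $\overline\D$ had nonempty interior, that interior would contain some $\delta\in\D$. But $\tau_\delta$ preserves $\overline\D$, and $\tau_\delta^k(\lambda)\to\delta$. This is a contradiction.
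\end{proof}

Theorem \ref{sharp} shows that the range in Theorem \ref{main} is exact for certain knots of bridge distance two. We have not proved the corresponding statement for larger distances.

\begin{question}
Given $b\geq3$ and $m\geq3$, is there a knot $K$ with $(\br(K),\ds(K))=(b,m)$ that has no neighbor with a lexicographically smaller pair?
\end{question}

\end{document}
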